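\documentclass[preprint]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\def\computationproblem#1#2#3{
  \begin{center}
  \begin{tabular}{rp{0.75\textwidth}}
  {\sc Problem:\enspace}&#1\\
  {\sc Input:\enspace}&#2\\
  {\sc Question:\enspace}&#3\\
  \end{tabular}
  \end{center}
}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newdefinition{definition}[theorem]{Definition}
\newproof{proof}{Proof}

\begin{document}

\begin{frontmatter}

\title{Computational Complexity of Covering Two-vertex Multigraphs with Semi-edges: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bok, Fiala, Hlin\v{e}n\'y, Jedli\v{c}kov\'a, and Kratochv\'{\i}l determined, for every connected multigraph with at most two vertices and with semi-edges allowed, the complexity of deciding whether an input graph covers it. The hard cases are NP-complete for simple inputs, and those with a regular two-vertex target are NP-complete for simple bipartite inputs. Their proof of the last statement consists of five reductions for different ranges of the parameters. We replace these by one reduction, which takes a disjoint union of hypercubes and exchanges the ends of some edges. Its analysis rests on one counting argument. We also prove the remaining parts of the classification, and so obtain a short proof of the entire result.
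\end{abstract}

\end{frontmatter}

\section{Introduction}\label{s:intro}

\subsection{Coverings and their complexity}

A graph $G$ \emph{covers} a graph $H$ if it can be mapped to $H$ so that the edges around each vertex correspond bijectively to the edges around its image. The notion comes from topology, and it entered computer science through the work of Angluin~\cite{Angluin} on local computation. Abello, Fellows, and Stillwell~\cite{AFS} asked how the complexity of recognizing the covers of a fixed graph $H$ depends on $H$. Kratochv\'{\i}l, Proskurowski, and Telle~\cite{KPTregular} and Fiala~\cite{Fiala} proved NP-completeness for all simple regular targets of degree at least three. Two-vertex targets with loops and parallel edges were classified in~\cite{KPTcolored}.

\subsection{Targets with semi-edges}

A \emph{semi-edge} is an edge with a single end. Bok, Fiala, Hlin\v{e}n\'y, Jedli\v{c}kov\'a, and Kratochv\'{\i}l~\cite{BFHJK} brought semi-edges into this line of research and classified all connected targets with one or two vertices. Their hardness results hold for simple inputs, and for regular two-vertex targets they hold for simple bipartite inputs. The bipartite version has since been used in the classification of all targets whose degree partition has classes of size at most two~\cite{BFJKS}.

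Most of the work in~\cite{BFHJK} goes into the following problem. For fixed $b$ and $c$, color a bipartite graph with two colors so that each vertex has $b$ neighbors of the same color and $c$ of the opposite one. Hardness is proved there, with different gadgets, for $(b,c)=(2,1)$, for $c=1$ and $b\ge3$, and, when $c\ge2$, separately for $b\ge c+2$, $b=c+1$, and $b=c$. Two of these five reductions depend on detailed case analyses. Our purpose is to treat all parameters at once.

\subsection{Definitions}

Graphs are finite and may have three kinds of \emph{links}: ordinary edges (possibly parallel), loops, and semi-edges. A loop adds two to the degree of its vertex, and a semi-edge adds one. A graph is \emph{simple} if it has no loops, semi-edges, or parallel edges. A \emph{$1$-factor} is a spanning $1$-regular subgraph, which may use semi-edges. A \emph{$2$-factor} is a spanning $2$-regular subgraph without semi-edges.

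\begin{definition}\label{def:cover}
A graph $G$ \emph{covers} a connected graph $H$ if there is an incidence-preserving mapping $f$, taking vertices and links of $G$ to vertices and links of $H$, such that the preimage of
\begin{itemize}
\item an ordinary edge $uv$ is a perfect matching between $f^{-1}(u)$ and $f^{-1}(v)$,
\item a loop at $u$ is a $2$-factor of the subgraph induced by $f^{-1}(u)$,
\item a semi-edge at $u$ is a $1$-factor of the subgraph induced by $f^{-1}(u)$.
\end{itemize}
\end{definition}

We keep the notation of~\cite{BFHJK}. The graph $F(k,m)$ has one vertex, $k$ semi-edges, and $m$ loops. For $\ell\ge1$, the graph $W(k,m,\ell,p,q)$ consists of a copy of $F(k,m)$, whose vertex is \emph{blue}, a copy of $F(q,p)$, whose vertex is \emph{red}, and $\ell$ edges between the two vertices. These are all the connected graphs with one or two vertices. For a fixed $H$ we consider the following problem.

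\computationproblem{\sc $H$-Cover}{A graph $G$.}{Does $G$ cover $H$?}

All problems in this paper belong to NP, so only their hardness needs proof.

\subsection{Overview of the proof}

Section~\ref{s:links} expresses coverings of $F$ and $W$ in terms of factors and colorings. One-vertex targets are classified in Section~\ref{s:one} and two-vertex targets in Section~\ref{s:two}. The main result is Theorem~\ref{t:two}. The new reduction is in Subsection~\ref{s:regular}, and Subsection~\ref{s:nonregular} shortens the non-regular case. The other arguments follow~\cite{BFHJK}, with a smaller gadget in Section~\ref{s:one}. They are included to make the proof complete.

The closest precedent for our reduction is the \emph{multicover} method of~\cite{KPTregular}. One takes a graph that covers the target in many ways, detaches one of its vertices, and shows by counting that the rest still forces the loose edges to behave as if they met in one vertex. Bok, Fiala, Jedli\v{c}kov\'a, Kratochv\'{\i}l, and Rz\k{a}\.zewski~\cite{BFJKR} extended this gadget to targets with parallel edges. Their reduction, however, uses lists of allowed images and needs a target vertex with no loops, no parallel edges, and at most one semi-edge. No hard regular two-vertex target has such a vertex. Lemmas~\ref{l:flexible} and~\ref{l:rigid} below are the two-color form of the multicover gadget, proved directly for the hypercube. The colorings of the hypercube that we use are standard examples of perfect $2$-colorings; see~\cite{BKMTV} for that subject. What is new is the way the gadgets are connected, which needs neither lists of allowed images nor a special target vertex.

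We use the following classical results and no others.
\begin{itemize}
\item \emph{K\"onig's theorem} (see~\cite{LP}). The edges of an $r$-regular bipartite graph, possibly with parallel edges, split into $r$ perfect matchings.
\item \emph{Petersen's theorem} (see~\cite{LP}). The links of a $2r$-regular graph without semi-edges split into $r$ $2$-factors.
\item The existence of a perfect matching is decidable in polynomial time~\cite{Edmonds}.
\item For each $r\ge3$, it is NP-complete to decide whether a simple $r$-regular graph is $r$-edge-colorable~\cite{Holyer,LG}.
\item {\sc 1-in-3-SAT} is NP-complete~\cite{Schaefer}. It asks, given clauses of three literals, for an assignment making exactly one literal of each clause true.
\end{itemize}

\section{Mapping the edges and semi-edges}\label{s:links}

\begin{lemma}\label{l:covers}
Let $G$ be a graph.
\begin{enumerate}
\item[(a)] $G$ covers $F(k,m)$ if and only if it is $(k+2m)$-regular and has $k$ pairwise disjoint $1$-factors that together contain all its semi-edges. In particular, every simple bipartite $(k+2m)$-regular graph covers $F(k,m)$.
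\item[(b)] $G$ covers $W(k,m,\ell,p,q)$ if and only if its vertices can be colored blue and red so that the blue vertices induce a cover of $F(k,m)$, the red vertices induce a cover of $F(q,p)$, and each vertex has exactly $\ell$ edges to the opposite color.
\end{enumerate}
\end{lemma}

\begin{proof}
Both conditions are necessary by Definition~\ref{def:cover}. For sufficiency in~(a), map the $k$ given $1$-factors to the semi-edges. By Petersen's theorem the remaining links split into $m$ $2$-factors, which we map to the loops. In a simple bipartite regular graph the $1$-factors exist by K\"onig's theorem. In~(b), K\"onig's theorem splits the blue--red edges into $\ell$ perfect matchings, one for each ordinary edge of the target. \qed
\end{proof}

\begin{observation}\label{o:small}
If $H$ is connected, has no loops, and has maximum degree at most two, then {\sc $H$-Cover} is solvable in polynomial time.
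\end{observation}

\begin{proof}
Once the images of a vertex and of one link at it are chosen, the image of the other link at that vertex, if there is one, is forced. So are the images of the other ends of these links. The choice therefore propagates through the whole component, and each component requires only a constant number of trials. \qed
\end{proof}

\section{Targets with one vertex}\label{s:one}

Call $F(k,m)$ \emph{easy} if $k\le1$ or $(k,m)=(2,0)$.

\begin{theorem}[\cite{BFHJK}]\label{t:one}
If $F(k,m)$ is easy, then {\sc $F(k,m)$-Cover} is solvable in polynomial time. Otherwise it is NP-complete for simple input graphs.
\end{theorem}

\begin{proof}
Put $d=k+2m$. By Lemma~\ref{l:covers}(a), we may restrict attention to $d$-regular inputs. For $k=0$ we check that there are no semi-edges. For $k=1$ we check that no vertex has two semi-edges and that the vertices without semi-edges induce a graph with a perfect matching. Observation~\ref{o:small} handles $F(2,0)$.

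For $k\ge3$ and $m=0$, the problem on simple $k$-regular graphs is $k$-edge-colorability. It remains to consider $k\ge2$ and $m\ge1$, so that $d\ge k+2$. Let $G$ be a simple $(k+1)$-regular graph. It is $(k+1)$-edge-colorable if and only if it has $k$ disjoint perfect matchings, and deciding this is NP-hard.

Choose a vertex $x$ of $K_{d,d}$ and two of its neighbors $y,z$. Let $J$ arise by replacing the edges $xy,xz$ with the edge $yz$. In $J$, the vertex $x$ has degree $d-2$ and all other vertices have degree $d$. Of the $d$ perfect matchings into which $K_{d,d}$ splits, $d-2\ge k$ survive in $J$. Now take two copies of $G$. For each vertex $u$ of $G$, add $d-k-1$ copies of $J$ and join the vertex $x$ of each to both copies of $u$. The resulting graph $G'$ is simple and $d$-regular.

If $G$ has $k$ disjoint perfect matchings, then so does $G'$, because $J$ has them too. Conversely, a perfect matching of $G'$ uses at most one edge leaving a given copy of $J$, since both such edges contain $x$. As $J$ has an even number of vertices, it uses none. Hence $k$ disjoint perfect matchings of $G'$ restrict to $k$ disjoint perfect matchings of $G$. Lemma~\ref{l:covers}(a) completes the reduction. \qed
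\end{proof}

\section{Targets with two vertices}\label{s:two}

\begin{theorem}[\cite{BFHJK}]\label{t:two}
Let $W=W(k,m,\ell,p,q)$ with $\ell\ge1$. The problem {\sc $W$-Cover} is solvable in polynomial time, for arbitrary input graphs, if
\begin{enumerate}
\item $k+2m\ne2p+q$ and both $F(k,m)$ and $F(q,p)$ are easy, or
\item $k=q=\ell=1$ and $m=p=0$, or
\item $k=m=p=q=0$.
\end{enumerate}
In all other cases it is NP-complete for simple input graphs. In those with $k+2m=2p+q$, it is NP-complete for simple bipartite input graphs.
\end{theorem}

The three subsections below prove the three assertions in turn.

\subsection{The polynomial cases}

In Case~1 the two vertices of $W$ have different degrees. Thus the degrees in the input leave at most one candidate for the coloring in Lemma~\ref{l:covers}(b), and we test it using Theorem~\ref{t:one}. Case~2 falls under Observation~\ref{o:small}. In Case~3, Lemma~\ref{l:covers}(b) says that the covers of $W$ are the $\ell$-regular bipartite graphs without loops and semi-edges.

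\subsection{Hardness for non-regular targets}\label{s:nonregular}

Let $k+2m\ne2p+q$. By symmetry, assume that $F(k,m)$ is not easy. We reduce from {\sc $F(k,m)$-Cover}. Let $G$ be a simple $(k+2m)$-regular graph with $n$ vertices. We may assume that $n$ is even, since otherwise $G$ has no perfect matching and does not cover $F(k,m)$. We may also assume that $n\ge\max\{\ell,2(2p+q)\}$.

For $0\le r\le s$, a simple $r$-regular bipartite graph with parts of size $s$ is obtained by joining $i$ in one part to $i+1,\dots,i+r\pmod s$ in the other. So we can take a simple bipartite $(2p+q)$-regular graph $R$ on $n$ new vertices, and join $V(G)$ to $V(R)$ by a simple $\ell$-regular bipartite graph. In the resulting simple graph $G'$, the degrees force $V(G)$ to be blue and $V(R)$ to be red. Since $R$ covers $F(q,p)$, Lemma~\ref{l:covers} shows that $G'$ covers $W$ if and only if $G$ covers $F(k,m)$.

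\subsection{Hardness for regular targets}\label{s:regular}

Put $b=k+2m=2p+q$ and $c=\ell$. Outside Cases~2 and~3 we have $b,c\ge1$ and $b+c\ge3$. As in~\cite{BFHJK}, a \emph{$(b,c)$-coloring} of a simple graph is a $2$-coloring in which each vertex has exactly $b$ neighbors of the same color and exactly $c$ of the opposite color. By Lemma~\ref{l:covers}, a simple bipartite graph covers $W$ if and only if it has a $(b,c)$-coloring. The next theorem therefore finishes the proof of Theorem~\ref{t:two}.

\begin{theorem}[\cite{BFHJK}]\label{t:coloring}
Let $b,c\ge1$ and $b+c\ge3$. It is NP-complete to decide whether a simple bipartite graph has a $(b,c)$-coloring.
\end{theorem}

Reversing the colors on one side of a bipartite graph turns $(b,c)$-colorings into $(c,b)$-colorings and back, so we assume that $b\ge2$. Let
\[
d=b+c,\qquad \lambda=b-c,
\]
and use the signs $\pm1$ as colors. A mapping $x\colon V(G)\to\{\pm1\}$ on a simple $d$-regular graph $G$ is a $(b,c)$-coloring exactly when
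\begin{equation}\label{e:local}
\sum_{w\in N(u)}x(w)=\lambda\,x(u)\qquad\text{for every vertex }u.
\end{equation}
A \emph{pattern} is a sequence of signs $(t;y_1,\dots,y_d)$ with $y_1+\dots+y_d=\lambda t$. Equivalently, $b$ of the $y_i$ are equal to $t$ and $c$ are equal to $-t$. Since $b\ge2$ and $c\ge1$,
\begin{equation}\label{e:complete}
\text{any signs $t,y_1,y_2$ with $t\in\{y_1,y_2\}$ extend to a pattern.}
\end{equation}

Our only gadget is the $d$-dimensional \emph{cube}. Its vertices are the subsets of $\{1,\dots,d\}$, and two of them are adjacent if they differ in one element. We call $h=\emptyset$ the \emph{hub}, $e_i=\{i\}$ the $i$-th \emph{port}, and the edge $he_i$ the $i$-th \emph{spoke}. The \emph{body} is the cube without its hub.

\begin{lemma}\label{l:flexible}
For every pattern $(t;y_1,\dots,y_d)$, the cube has a $(b,c)$-coloring $x$ with $x(h)=t$ and $x(e_i)=y_i$ for all $i$.
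\end{lemma}

\begin{proof}
Put $x(S)=t\prod_{i\in S}(ty_i)$. Adding or removing the element $i$ multiplies the color by $ty_i$. So the colors of the neighbors of $S$ add up to $x(S)\,t\sum_iy_i=\lambda x(S)$. \qed
\end{proof}

Suppose that a simple $d$-regular graph contains the body as an induced subgraph. Then each port $e_i$ has exactly one neighbor $o_i$ outside the body, and no other vertex of the body has any. We call $o_1,\dots,o_d$ the \emph{outer neighbors} of the body. They need not be distinct.

\begin{lemma}\label{l:rigid}
In every $(b,c)$-coloring $x$ of such a graph, all outer neighbors have the same color $t$, and $(t;x(e_1),\dots,x(e_d))$ is a pattern.
\end{lemma}

\begin{proof}
Let $\alpha$ and $\beta$ be the sums of $x(S)$ over the vertices $S$ of the body with $|S|$ odd and with $|S|$ even, respectively. These sums have $2^{d-1}$ and $2^{d-1}-1$ terms, so $\alpha$ is even and $\beta$ is odd. Put $P=\sum_ix(e_i)$ and $O=\sum_ix(o_i)$. Summing~\eqref{e:local} over each of the two classes gives
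\[
\lambda\alpha=d\beta+O,\qquad \lambda\beta=d\alpha-P.
\]
Hence $P+O=2b(\alpha-\beta)$ and $P-O=2c(\alpha+\beta)$, and so
\[
2b\,|\alpha-\beta|+2c\,|\alpha+\beta|=|P+O|+|P-O|=2\max\{|P|,|O|\}\le2b+2c.
\]
Both $\alpha-\beta$ and $\alpha+\beta$ are odd, so both have absolute value $1$. Thus $\alpha=0$ and $\beta=-t$ for some sign $t$. It follows that $O=dt$ and $P=\lambda t$, as claimed. \qed
\end{proof}

We reduce from the following problem. A \emph{literal} is a variable $v$ or its negation $\bar v$, and the value of $\bar v$ is minus the value of $v$.

\computationproblem{\sc 2-in-4-SAT}{A system $\Phi$ of equations $z_1+z_2+z_3+z_4=0$, where the $z_i$ are literals.}{Does $\Phi$ have a solution with all values in $\{\pm1\}$?}

This problem is NP-hard. Given an instance of {\sc 1-in-3-SAT}, take one new variable $s$ and write $z_1+z_2+z_3+s=0$ for each clause $(z_1,z_2,z_3)$. The negative of a solution is a solution, so we may require $s=1$. Reading $+1$ as true, each equation then says that exactly one literal of its clause is true.

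\paragraph{The construction}
From $\Phi$ we form the following \emph{tuples} of literals:
\begin{itemize}
\item for each variable $v$, a tuple $T_v=(v,\dots,v,\bar v,\dots,\bar v)$ with $b$ entries $v$ and $c$ entries $\bar v$;
\item for each equation $z_1+z_2+z_3+z_4=0$, its own two tuples $(z_1,z_2)$ and $(\bar z_3,\bar z_4)$, which we call \emph{partners}.
\end{itemize}
If the $i$-th entry of a tuple $T$ is $z$, the pair $\omega=(T,i)$ is an \emph{occurrence} of $z$. Arrange the occurrences of each literal in a cyclic order, and let $\omega^+$ be the successor of $\omega$.

Take disjoint cubes, one for each tuple and one for each occurrence. Write $h(X)$ and $e_i(X)$ for the hub and the ports of the cube of $X$. The graph $G$ is obtained by reconnecting spokes as follows.
\begin{enumerate}
\item[(R1)] For each occurrence $\omega=(T,i)$, replace spoke $i$ of $T$ and spoke $1$ of $\omega$ with the edges $h(T)h(\omega)$ and $e_i(T)e_1(\omega)$.
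\item[(R2)] For each occurrence $\omega$, replace spoke $2$ of $\omega$ with the edge $h(\omega)e_2(\omega^+)$.
\item[(R3)] For each two partners $T,T'$ and each $i=3,\dots,d$, replace spoke $i$ of $T$ and spoke $i$ of $T'$ with the edges $h(T)e_i(T')$ and $h(T')e_i(T)$.
\end{enumerate}
Informally, (R2) makes the occurrences of a literal agree, (R1) passes their value to the tuples, and (R3) makes partners have equal sums.

No spoke is replaced twice and all degrees are preserved, so $G$ is $d$-regular. Every body remains an induced subgraph, and each port has exactly one edge leaving its body. The edges between hubs are distinct, so $G$ is simple. It is also bipartite: one side consists of the sets of even size in the cubes of tuples and the sets of odd size in the cubes of occurrences. Since $d$ is fixed, the size of $G$ is linear in that of $\Phi$. Theorem~\ref{t:coloring} now follows from the next lemma.

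\begin{lemma}\label{l:reduction}
The graph $G$ has a $(b,c)$-coloring if and only if $\Phi$ has a solution.
\end{lemma}

\begin{proof}
Suppose that $\Phi$ has a solution, and identify each literal with its value. Using Lemma~\ref{l:flexible}, we color the disjoint cubes by the following patterns.
\begin{itemize}
\item The cube of $T_v$ gets $(v;v,\dots,v,\bar v,\dots,\bar v)$, with $b$ ports colored $v$.
\item For partners $(z_1,z_2)$ and $(\bar z_3,\bar z_4)$, use~\eqref{e:complete} to choose a pattern of the form $(z_1;z_1,z_2,y_3,\dots,y_d)$ for the first cube. The second cube gets $(z_1;\bar z_3,\bar z_4,y_3,\dots,y_d)$, which is a pattern because $\bar z_3+\bar z_4=z_1+z_2$.
\item The cube of an occurrence $(T,i)$ of $z$ gets a pattern of the form $(z;t,z,\dots)$, where $t$ is the color of $h(T)$. It exists by~\eqref{e:complete}.
\end{itemize}
In (R1), the vertices $e_i(T)$ and $h(\omega)$ have the same color, and so do $h(T)$ and $e_1(\omega)$. In (R2), all vertices involved for a literal $z$ have color $z$. In (R3), the two hubs have the same color, and so do the two $i$-th ports. Thus whenever a vertex loses a neighbor, it gains one of the same color, and we have a $(b,c)$-coloring of $G$.

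Conversely, let $x$ be a $(b,c)$-coloring of $G$. By Lemma~\ref{l:rigid}, the outer neighbors of the body of each cube $X$ have a common color $t(X)$. Let $\omega$ be an occurrence. Its spoke $3$ was not replaced, so $h(\omega)$ is an outer neighbor of the body of $\omega$. By (R2), it is also an outer neighbor of the body of $\omega^+$. Hence
\[
t(\omega)=x(h(\omega))=t(\omega^+).
\]
So $t(\omega)$ is the same for all occurrences $\omega$ of a literal $z$, and we denote it by $\pi(z)$. By (R1), the port $e_i(T)$ is an outer neighbor of the body of $\omega=(T,i)$. Therefore
\begin{equation}\label{e:value}
x(h(\omega))=x(e_i(T))=\pi(z)\qquad\text{for every occurrence $\omega=(T,i)$ of $z$.}
\end{equation}

By~\eqref{e:value}, the ports of $T_v$ have colors $\pi(v)$ and $\pi(\bar v)$. By Lemma~\ref{l:rigid} both signs appear on these ports, so $\pi(\bar v)=-\pi(v)$. Thus $\pi$ is an assignment.

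Finally, let $T=(z_1,z_2)$ and $T'=(\bar z_3,\bar z_4)$ be partners, and put $Y=\sum_{i=3}^dx(e_i(T'))$. By (R3), the hub $h(T)$ is an outer neighbor of the body of $T'$. Apply~\eqref{e:local} to $h(T)$ and Lemma~\ref{l:rigid} to the body of $T'$. With~\eqref{e:value}, this gives
\[
\pi(z_1)+\pi(z_2)+Y=\lambda\,x(h(T))=\pi(\bar z_3)+\pi(\bar z_4)+Y.
\]
Hence $\pi(z_1)+\pi(z_2)+\pi(z_3)+\pi(z_4)=0$, and $\pi$ solves $\Phi$. \qed
\end{proof}

\section{Conclusion}\label{s:conclusion}

We have reproved the classification of~\cite{BFHJK} with the same restrictions on the input graphs. The reduction for regular two-vertex targets does not distinguish cases because Lemma~\ref{l:rigid} holds for all $b,c\ge1$. The condition $b+c\ge3$ gives~\eqref{e:complete} and provides a third spoke. The cube has $2^{b+c}$ vertices, so for large degrees it is bigger than the gadgets of~\cite{BFHJK}, but this does not matter for a fixed target. It would be interesting to know whether similar exchanges of spokes can remove the lists from the hardness result of~\cite{BFJKR} for larger regular targets.

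\end{document}
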